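# A short proof of the Belitser–Nurushev confidence ball theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belitser and Nurushev constructed an empirical Bayes confidence ball for a possibly sparse vector observed in dependent, non-Gaussian noise. Their main theorem says that the ball has oracle size everywhere and covers the truth under the excessive bias restriction (EBR). We give a short, self-contained proof of the full theorem, for both of their centres. After one union bound the argument is deterministic. A three-line lemma bounds the radius from above and, with data and signal exchanged, from below. One application of Jensen's inequality handles both centres. The proof needs weaker hypotheses than the original and identifies the exact range of the EBR constant for which the coverage statement holds.

## 1. The theorem

We observe $X=\theta+\sigma\xi\in\mathbb R^n$, with $\sigma>0$ known. For $S\subseteq[n]=\{1,\dots,n\}$, let $v_S$ be the vector $v$ with its coordinates outside $S$ set to zero. Put
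$$p(S)=|S|\log(en/|S|),\qquad p(\varnothing)=0.$$
The law of $\xi$ may depend on $\theta$. We assume only that, for some $\beta\in(0,1]$ and $B>0$,
$$\mathrm E\,e^{\beta\|\xi_S\|^2}\le e^{B|S|}\qquad\text{for all }S\subseteq[n].\tag{A1}$$

Call a set **$\lambda$-optimal for $v$** if it minimises $I\mapsto\|v_{I^c}\|^2+\lambda\sigma^2p(I)$. Fix $K,\tau>0$. The theorem involves three such sets, with ties broken by any measurable rule:

- the *selector* $\hat I$, which is $K$-optimal for $X$;
- the *oracle* $I_o$, which is $1$-optimal for $\theta$;
- the *$\tau$-oracle* $I_*$, which is $\tau$-optimal for $\theta$.

Let $F(I)=\sigma^{-2}\|X_{I^c}\|^2+Kp(I)$. The centre of the ball is $\hat\theta=\sum_Iw_IX_I$, where either
$$w_I=\mathbf 1\{I=\hat I\}\qquad\text{or}\qquad w_I=\frac{e^{-F(I)/2}}{\sum_Se^{-F(S)/2}}.\tag{1}$$
The basic radius and the EBR class are
$$\hat r^2=\sigma^2\big(1+p(\hat I)\big),\qquad 
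\Theta_{\rm eb}(t)=\big\{\theta:\ \|\theta_{I_*^c}\|^2\le t\sigma^2\big(1+p(I_*)\big)\big\}.$$

**Theorem.** *Assume (A1) and*
$$K>2+\frac{4+2B}{\beta},\qquad \tau>\tau_c:=\big(\sqrt K+\sqrt{B/\beta}\,\big)^2.\tag{2}$$
*Define*
$$c=\frac{\beta K}2-\beta-B-1,\quad H=\frac1{1-e^{1-c}},\quad M_2=\frac{K^2\tau}{\tau-\tau_c},\quad m_2=\min\Big\{\frac B{M_2},\frac\beta{2K}\Big\}.$$
*Then, for both centres and all $t,M\ge0$,*
$$\sup_{\theta\in\Theta_{\rm eb}(t)}\mathrm P_\theta\Big(\|\hat\theta-\theta\|^2>(t+1)M_2\hat r^2+(t+2)M\sigma^2\Big)\le(H+1)e^{-m_2M},\tag{coverage}$$
$$\sup_{\theta\in\mathbb R^n}\mathrm P_\theta\Big(\hat r^2\ge\tfrac{\beta K}2\sigma^2p(I_o)+(M+1)\sigma^2\Big)\le He^{-M}.\tag{size}$$

**This contains the main result, Theorem 3, of [1].** We use the numbering of the arXiv version. In its notation, $K=2\varkappa+1$ and $\tau=\tau_0$.

- *The centres are the same.* The empirical Bayes posterior of $I$ in [1] is proportional to $e^{-\varkappa p(I)}e^{-p(I)/2}e^{-\|X_{I^c}\|^2/(2\sigma^2)}=e^{-F(I)/2}$. So (1) gives their thresholding estimator $\check\theta$ and their posterior mean $\tilde\theta$.
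- *Their hypotheses imply ours.* Their condition (A2) reads $K>\frac12+(6+2B)/\beta$, which implies the first part of (2) because $\beta\le1$. They also require $\tau>\bar\tau=\frac32K+3B/\beta$, and
$$\bar\tau-\tau_c=\tfrac12\big(\sqrt K-2\sqrt{B/\beta}\,\big)^2\ge0.$$
- *The conclusions are the same.* Their coverage claim is the one above, for some positive constants. In the size claim, $\beta K/2$ and $H$ are exactly the constants $M_0'$ and $H_0'$ of their proof.

## 2. Previous work and what is new

The theorem is due to Belitser and Nurushev [1]. The theory was extended to regression in [2] and to general projection structures in [3]. Related asymptotic results for Gaussian noise are known for the horseshoe prior [10] and for spike-and-slab priors [7]. I know of no earlier proof of the full statement that is simpler than the one in [1].

The shortest related argument I know is that of Belitser, Serra and Vegelien [5], for quantile loss. It compares values of a penalised criterion on an event where the noise is controlled. It does not give the theorem above. It has no posterior mean, takes the tuning constants "sufficiently large", gives error probabilities of order $n^{-m}$ with no free parameter $M$, and bounds the radius by the whole oracle rate rather than its variance part.

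The proof in [1] first bounds the expected posterior mass of each model and then sums these bounds over several families of bad models. Our proof never estimates an expected posterior mass. The two compare as follows.

| Task | In [1] | Here |
|---|---|---|
| Probability estimates | Fractional moments of posterior ratios in three cases (Lemmas 1–2), order statistics (Lemma 3), a fourth-moment bound | Markov's inequality and a union bound |
| Radius is not too large | Theorem 2(i) | A deterministic lemma |
| Radius is not too small | Both claims of Theorem 2(ii) | The same lemma, with $X$ and $\theta$ exchanged |
| Loss of the centre | Theorem 1(ii): good and bad models, four error terms | One inequality valid for all models, then Jensen |

The new elements are the symmetric treatment of the radius and the pathwise treatment of both centres at once. The threshold $\tau_c$ also appears to be new. Remark 5 of [1] leaves the smallest admissible $\tau$ undetermined, and Section 4 shows that $\tau_c$ is the exact threshold under (A1).

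Several ingredients are borrowed. The uniform noise event (4) is standard in model selection [6]. It is used in [5] and in [4], where it is credited to the risk hull method [8]. The two comparisons in our lemma occur, for oracle sets, in the proof of Theorem 2 of [1]. Bounding a posterior weight by a ratio of two weights is the first step of their Lemma 1. Convexity arguments for exponential weights are also classical; see [9]. No result of these papers is used below.

## 3. Proof of the theorem

Dividing $X$ and $\theta$ by $\sigma$, we may take $\sigma=1$. By (2), $K>6$ and $c>1$.

We have $p(S)\ge|S|$. Also $p(S\cup T)\le p(S)+p(T)$, since $|S\cup T|\le|S|+|T|$ and $\log(en/k)$ decreases in $k$. Finally, $\binom nk\le(en/k)^k$ gives
$$\sum_Se^{-sp(S)}\le\sum_{k\ge0}e^{-(s-1)k}=\frac1{1-e^{1-s}}\qquad(s>1).\tag{3}$$

**Lemma.** *Let $\lambda,\mu>0$. If $I$ is $\lambda$-optimal for $u$ and $J$ is $\mu$-optimal for $v$, then*
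$$\lambda\big(p(I)-p(J)\big)\le\Big(\sqrt{\mu p(I)}+\|(u-v)_I\|\Big)^2.$$

*Proof.* Comparing $I$ with $J$ in the criterion for $u$ gives $\lambda(p(I)-p(J))\le\|u_{I\setminus J}\|^2$. Comparing $J$ with $I\cup J$ in the criterion for $v$ gives $\|v_{I\setminus J}\|^2\le\mu(p(I\cup J)-p(J))\le\mu p(I)$. Now use $\|u_{I\setminus J}\|\le\|v_{I\setminus J}\|+\|(u-v)_I\|$. ∎

### Step 1. The noise

Fix $\theta$ and $x\ge0$, and consider the two events
$$2\|\xi_S\|^2<\Big(K-2-\frac2\beta\Big)p(S)+\frac{2x}\beta\quad\text{for all }S\subseteq[n],\tag{4}$$
$$\beta\|\xi_{I_*}\|^2\le Bp(I_*)+x.\tag{5}$$
The inequality in (4) is equivalent to $\beta\|\xi_S\|^2<(B+c)p(S)+x$. By (A1) and Markov's inequality, it fails for a given $S$ with probability at most $e^{-cp(S)-x}$. So, by (3), event (4) fails with probability at most $He^{-x}$. Since $I_*$ is not random, (5) fails with probability at most $e^{-x}$.

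The rest of the proof is deterministic.

### Step 2. The radius

Apply the lemma with $(u,\lambda,I)=(X,K,\hat I)$ and $(v,\mu,J)=(\theta,1,I_o)$. On (4),
$$K\big(p(\hat I)-p(I_o)\big)\le2p(\hat I)+2\|\xi_{\hat I}\|^2<\Big(K-\frac2\beta\Big)p(\hat I)+\frac{2x}\beta .$$
That is, $p(\hat I)<\frac{\beta K}2p(I_o)+x$. Taking $x=M$ proves the size bound.

Now exchange the roles: take $(u,\lambda,I)=(\theta,\tau,I_*)$ and $(v,\mu,J)=(X,K,\hat I)$. On (5),
$$\tau\big(p(I_*)-p(\hat I)\big)\le\Big(\sqrt{Kp(I_*)}+\|\xi_{I_*}\|\Big)^2\le\tau_c\Big(p(I_*)+\frac xB\Big).$$
Since $\tau>\tau_c$, it follows that
$$1+p(I_*)\le\frac\tau{\tau-\tau_c}\Big(\hat r^2+\frac xB\Big).\tag{6}$$

### Step 3. The centre

Assume (4), so that $2\|\xi_S\|^2\le(K-4)p(S)+2x/\beta$ for all $S$. Fix any set $J$ and put
$$D=2\|\theta_{J^c}\|^2+Kp(J)+2x/\beta.$$
For every $I$ we have $\|X_{I\setminus J}\|^2\le2\|\theta_{J^c}\|^2+2\|\xi_I\|^2$. Hence
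$$\begin{aligned}F(I)-F(J)&=\|X_{J\setminus I}\|^2-\|X_{I\setminus J}\|^2+Kp(I)-Kp(J)\\&\ge\|X_{J\setminus I}\|^2+4p(I)-D.\end{aligned}$$
Also $\|X_I-\theta\|^2=\|\xi_I\|^2+\|\theta_{I^c}\|^2$ and $I^c\subseteq J^c\cup(J\setminus I)$, so
$$\begin{aligned}\|X_I-\theta\|^2&\le\|\xi_I\|^2+\|\theta_{J^c}\|^2+2\|\xi_J\|^2+2\|X_{J\setminus I}\|^2\\
&\le\tfrac K2p(I)+\tfrac32D+2\|X_{J\setminus I}\|^2\\
&\le\tfrac K2\big(F(I)-F(J)+2D-3p(I)\big).\end{aligned}$$
The last line uses $K/2\ge2$ and the preceding display.

Both choices of weights in (1) satisfy $w_I\le e^{-(F(I)-F(J))/2}$. For the first choice this holds because $F(\hat I)\le F(J)$. Therefore
$$w_I\,e^{\|X_I-\theta\|^2/K}\le e^{D-3p(I)/2}\qquad\text{for every }I.\tag{7}$$
The function $v\mapsto e^{\|v-\theta\|^2/K}$ is convex. By Jensen's inequality, (7) and (3),
$$e^{\|\hat\theta-\theta\|^2/K}\le\sum_Iw_I\,e^{\|X_I-\theta\|^2/K}\le\frac{e^D}{1-e^{-1/2}}<e^{D+1}.\tag{8}$$

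### Step 4. Coverage

Let $\theta\in\Theta_{\rm eb}(t)$, and take $J=I_*$ and $x=m_2M$. On (4) and (5), we apply in turn (8), the EBR condition, (6) and the definition of $m_2$:
$$\begin{aligned}\|\hat\theta-\theta\|^2\le K(D+1)&\le(t+1)K^2\big(1+p(I_*)\big)+2Kx/\beta\\
&\le(t+1)M_2\big(\hat r^2+x/B\big)+2Kx/\beta\\
&\le(t+1)M_2\hat r^2+(t+2)M.\end{aligned}$$
By Step 1, this holds with probability at least $1-(H+1)e^{-m_2M}$. The theorem is proved. ∎

## 4. Two complements

Neither result in this section is needed for the theorem.

### The threshold $\tau_c$ is exact

**Proposition.** *Let $0<\tau\le\tau_c$. There is $q=q(\beta,B)>0$ with the following property. For every $n$ there are $\theta\in\Theta_{\rm eb}(0)$ and a noise vector satisfying (A1), with mean zero and variances at most $1$, such that for both centres*
$$\mathrm P_\theta\big(\hat r=\sigma\ \text{ and }\ \|\hat\theta-\theta\|^2\ge n\sigma^2B/\beta\big)\ge q.$$
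*Consequently, no positive constants $M_2,H_2,m_2$ independent of $n$ and of the noise law make the coverage statement true with right side $H_2e^{-m_2M}$.*

*Proof.* Take $\sigma=1$, write $\mathbf 1=(1,\dots,1)$, and put
$$d=\sqrt{\frac{B+1/n}\beta},\qquad 2q=\min\Big\{\frac{1-e^{-B}}e,\ \frac\beta{B+1}\Big\}.$$
Let $\xi=\eta d\mathbf 1$, where $\eta$ takes each of the values $\pm1$ with probability $q$ and is otherwise $0$. The coordinates have mean zero and variance $2qd^2\le1$. For $|S|=k\ge1$,
$$\mathrm Ee^{\beta\|\xi_S\|^2}\le1+2qe^{Bk+1}\le e^{Bk}(e^{-B}+2qe)\le e^{Bk},$$
so (A1) holds.

For a constant vector $s\mathbf 1$, the criterion with parameter $\lambda$ is at least $(n-|I|)s^2+\lambda|I|$, with equality at $I=\varnothing$ and $I=[n]$. Its only minimiser is therefore $[n]$ if $s^2>\lambda$, and $\varnothing$ if $s^2<\lambda$.

Since $d>\sqrt{B/\beta}$, we can choose $a\in(0,\sqrt K)$ with $(a+d)^2>\tau_c$. Let $\theta=(a+d)\mathbf 1$. Then $I_*=[n]$, so $\theta\in\Theta_{\rm eb}(0)$. When $\eta=-1$ we have $X=a\mathbf 1$, so $\hat I=\varnothing$ and $\hat r=1$. Every coordinate of $\hat\theta$ then lies in $[0,a]$, which gives $\|\hat\theta-\theta\|^2\ge nd^2\ge nB/\beta$.

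For the last claim, take $t=0$, fix $M$ with $H_2e^{-m_2M}<q$, and let $n\to\infty$. ∎

This sharpness concerns the present ball over the whole noise class (A1). A particular noise law may allow a smaller $\tau$.

### Estimation and posterior contraction

Step 3 also gives both parts of Theorem 1 of [1]. The oracle rate is $r^2(\theta)=\|\theta_{I_o^c}\|^2+\sigma^2p(I_o)$. For either choice of weights, the empirical Bayes posterior $\hat\pi(\cdot\mid X)$ of [1] draws $I$ with probability $w_I$ and then sets
$$\vartheta=X_I+\sigma\sqrt{1-|I|/(en)}\;Z_I,$$
where $Z$ is an independent standard normal vector.

**Corollary.** *Assume (A1) and the first part of (2). For all $\theta\in\mathbb R^n$ and $M\ge0$,*
$$\mathrm P_\theta\big(\|\hat\theta-\theta\|^2\ge K^2r^2(\theta)+M\sigma^2\big)\le2He^{-\beta M/(2K)},$$
$$\mathrm E_\theta\,\hat\pi\big(\|\vartheta-\theta\|^2\ge2K^2r^2(\theta)+M\sigma^2\,\big|\,X\big)\le(H+5)e^{-\beta M/(6K)}.$$

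*Proof.* Take $\sigma=1$ and $J=I_o$ in Step 3, so that $D\le Kr^2(\theta)+2x/\beta$.

The first bound is trivial for $M<K$. For $M\ge K$ it follows from (8) and Step 1 with $x=\beta(M-K)/(2K)$, because $e^{\beta/2}<2$.

For the second, use $\|\vartheta-\theta\|^2\le2\|X_I-\theta\|^2+2\|Z_I\|^2$. Since $K>6$, we have $\mathrm Ee^{\|Z_I\|^2/K}=(1-2/K)^{-|I|/2}\le e^{p(I)/4}$. On (4), the bounds (7) and (3) then give
$$\int e^{\|\vartheta-\theta\|^2/(2K)}\,\hat\pi(d\vartheta\mid X)\le e^D\sum_Ie^{-5p(I)/4}\le5e^D.$$
By Markov's inequality, the posterior probability in the statement is at most $5e^{2x/\beta-M/(2K)}$ on (4). Take $x=\beta M/(6K)$ and add the bound $He^{-x}$ on the probability that (4) fails. ∎

## References

1. E. Belitser and N. Nurushev. Needles and straw in a haystack: robust confidence for possibly sparse sequences. *Bernoulli* 26 (2020), 191–225. arXiv:1511.01803.
2. E. Belitser and S. Ghosal. Empirical Bayes oracle uncertainty quantification for regression. *Ann. Statist.* 48 (2020), 3113–3137.
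3. E. Belitser and N. Nurushev. General framework for projection structures. arXiv:1904.01003.
4. E. Belitser and N. Nurushev. Uncertainty quantification for robust variable selection and multiple testing. arXiv:2109.09239.
5. E. Belitser, P. Serra and A. Vegelien. Robust oracle estimation and uncertainty quantification for possibly sparse quantiles. arXiv:2211.10279.
6. L. Birgé and P. Massart. Gaussian model selection. *J. Eur. Math. Soc.* 3 (2001), 203–268.
7. I. Castillo and B. Szabó. Spike and slab empirical Bayes sparse credible sets. *Bernoulli* 26 (2020), 127–158.
8. L. Cavalier and Yu. Golubev. Risk hull method and regularization by projections of ill-posed inverse problems. *Ann. Statist.* 34 (2006), 1653–1677.
9. G. Leung and A. R. Barron. Information theory and mixing least-squares regressions. *IEEE Trans. Inform. Theory* 52 (2006), 3396–3410.
10. S. van der Pas, B. Szabó and A. van der Vaart. Uncertainty quantification for the horseshoe (with discussion). *Bayesian Anal.* 12 (2017), 1221–1274.
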